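\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm,algpseudocode}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{property}{Property}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclarePairedDelimiterX{\frob}[2]{\langle}{\rangle_F}{#1, #2}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\one}{\mathbf{1}}
\newcommand{\UAR}{\mathrm{UAR}}

\title{Fairness With a Margin:\\
A Short Proof of No-Regret Learning\\ for Online Fair Division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Procaccia, Schiffer, and Zhang showed that an explore-then-commit algorithm can divide randomly arriving goods among $n$ players with unknown mean values at a regret of $\tilde O(T^{2/3})$, while keeping every round envy-free or proportional in expectation. Their analysis of envy-freeness rests on a long combinatorial procedure and gives a constant exponential in $n$. We give a short, self-contained proof of their theorem for the same algorithm. The procedure is replaced by one convex minimization, followed by subsidies that are paid in goods. The resulting regret bound is polynomial in $n$, which answers a question from their paper.
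\end{abstract}

\section{Introduction}

Suppose that goods arrive one at a time, as donations do at a food bank, and that each must be handed to a recipient on the spot. The allocator learns what a type of good is worth to a recipient only by giving it to them. It would like the total value of the goods to be high, and it must be fair in every round, including the rounds in which it is still learning.

Procaccia, Schiffer, and Zhang \cite{PSZ} modeled this as a bandit problem, with fairness meaning either \emph{envy-freeness} or \emph{proportionality} in expectation. Their algorithm allocates uniformly at random for $T^{2/3}$ rounds. It then commits to the best allocation that is fair for every matrix of mean values in a confidence region. Their main theorem states that, with high probability, this algorithm is always fair and has regret $\tilde O(T^{2/3})$.

The difficulty is to bound the cost of being fair for an entire confidence region. The optimal fair allocation may have many tight constraints, and some cannot be loosened. For instance, two players with the same values cannot both strictly prefer their own bundles. One must decide which players to treat identically and create slack between the others, at a cost linear in the estimation error, however close the players' values are. For envy-freeness, \cite[Appendix~F]{PSZ} does this with two nested graph algorithms, analyzed through fourteen auxiliary lemmas. Our aim is to \emph{obtain the same regret guarantee from a single extremal choice.}

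\subsection{Our Results}

We reprove the main theorem of \cite{PSZ} for both fairness notions, with the same algorithm and assumptions (Theorem~\ref{thm:main}). The only outside tools are the Chernoff bound and the sub-Gaussian tail bound.

Two ideas shorten the proof. First, we ask that a player's preference for their own bundle over another be proportional to the \emph{distance} between the two bundles (Definition~\ref{def:margin}). This one inequality covers both identical treatment and strict slack. Second, we choose bundles that minimize lost value plus a small multiple of the sum of their pairwise distances (Lemma~\ref{lem:ef}). The triangle inequality then shows that small subsidies produce the required preferences. The subsidies can be paid in kind, because after normalization all players agree on the value of an equal share of every good.

The proof also improves the bound. For means in $[a,b]$ and $m$ types of goods, the regret is
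\[
O\!\left(bm\,T^{2/3}+\tfrac ba\, n^{7/2}m^{3/2}\,T^{2/3}\log(Tnm)\right).
\]
The analysis of envy-freeness in \cite{PSZ} loses a factor $e^{\Theta(n^3\log n)}$, and Section~6 of that paper asks whether polynomial dependence on $n$ is possible.

\subsection{Related Work}

\textbf{Online Fair Division With Bandit Feedback.}
The model, the algorithm, and the plan of comparing the algorithm with a nearly optimal, robustly fair allocation all come from \cite{PSZ}. So do two devices that we reuse: averaging each bundle with the next one along a cycle, and splitting the proportionality argument according to whether there is surplus to redistribute. That paper also proves a lower bound of $\tilde\Omega(T^{2/3})$, which we do not revisit. Schiffer and Zhang \cite{SZ} later obtained $\tilde O(\sqrt T)$ regret for proportionality when the means are normalized, and showed that normalization does not improve the rate for envy-freeness. We know of no other proof of the envy-freeness upper bound.

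\textbf{Subsidies and Cycles.}
Envy can be removed with money exactly when the weighted envy graph has no positive cycle, and heaviest paths then give the payments. This is due to Aragones \cite{Ara} and Halpern and Shah \cite{HS}, and it parallels Rochet's cyclic monotonicity criterion \cite{Roc}. We apply their argument, which we include, to modified edge weights. Conitzer et al.\ \cite{CFPS} combine fractional rotations along cycles with payment adjustments to make approximately truthful mechanisms exactly truthful.

\textbf{Robustness and Regularization.}
Dang et al.\ \cite{Dang} use strictly envy-free allocations to absorb errors in the values, assuming that no two players agree up to scaling; the tolerable error depends on the instance. The bounds here must be uniform over all instances. Our penalty is the sum-of-norms regularizer of convex clustering \cite{HJBV,LOL}, which is designed to merge nearby points. Our contribution is the observation that this penalty yields exactly the cycle inequality that robust envy-freeness needs.

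\section{Model}

We work in the setting of \cite{PSZ}. Throughout, $\one$ is the all-ones vector in $\mathbb R^m$, $X_i$ is the $i$th row of a matrix $X$, and an unsubscripted norm $\norm{\cdot}$ is the maximum norm.

\subsection{Online Allocation With Unknown Values}

There are $n$ players, $m$ item types, and $T$ rounds. An \emph{allocation} is a nonnegative $n\times m$ matrix $X$ with $\sum_i X_i=\one$, and $X_i$ is the \emph{bundle} of player $i$. The allocation $\UAR$ gives everyone the bundle $\one/n$.

In round $t$, the algorithm picks an allocation $X^t$ based on what it has seen so far. An item then arrives whose type $k$ is uniform on $[m]$ and independent of the past. It goes to player $i$ with probability $X^t_{ik}$, and only the recipient's value is revealed. Values are independent across players and items. Player $i$'s value $V$ for an item of type $k$ has unknown mean $\mu^*_{ik}\in[a,b]$, where $0<a\le b$. It is sub-Gaussian with a fixed parameter $\sigma>0$, meaning that $\mathbb E\, e^{s(V-\mu^*_{ik})}\le e^{s^2\sigma^2/2}$ for all real $s$.

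\subsection{Fairness Notions}

Both notions require each player to weakly prefer their bundle to certain alternatives. We record the differences between the bundle and these alternatives as
\[
\Delta_i(X)=
\begin{cases}
\{X_i-X_j : j\in[n]\} & \text{for envy-freeness in expectation,}\\
\{X_i-\one/n\} & \text{for proportionality in expectation.}
\end{cases}
\]

\begin{definition}
Fix one of the two notions. An allocation $X$ is \emph{fair for} $\mu\in\mathbb R^{n\times m}$ if $\mu_i\cdot d\ge0$ for all $i\in[n]$ and $d\in\Delta_i(X)$.
\end{definition}

Since $\Delta_i(\UAR)=\{0\}$, the allocation $\UAR$ is fair for every $\mu$.

\subsection{Regret and Problem Formulation}

The \emph{welfare} of $X$ under $\mu$ is $\frob{X}{\mu}=\sum_i\mu_i\cdot X_i$. The entries of an allocation sum to $m$, so its welfare lies in $[am,bm]$ whenever $\mu\in[a,b]^{n\times m}$.

\begin{definition}
Let $Y^*$ maximize welfare under $\mu^*$ among the allocations that are fair for $\mu^*$. The \emph{regret} of an algorithm is $\sum_{t=1}^T\frob{Y^*-X^t}{\mu^*}$.
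\end{definition}

The goal is that, with probability at least $1-1/T$, every $X^t$ is fair for $\mu^*$ and the regret is $\tilde O(T^{2/3})$.

\section{Fairness Machinery}

In this section we fix $\mu\in[a,b]^{n\times m}$ and write $v_i=\mu_i/\norm{\mu_i}_1$. These normalized values satisfy
\[
v_i\cdot\one=1
\qquad\text{and}\qquad
|v_i\cdot x|\le\norm{x}\quad\text{for all }x\in\mathbb R^m.
\]
An error in a player's values affects the comparison of two bundles only in proportion to the distance between them. This suggests the following definition.

\begin{definition}\label{def:margin}
An allocation $X$ has \emph{margin} $\gamma$ for $\mu$ if $v_i\cdot d\ge\gamma\norm{d}$ for all $i\in[n]$ and $d\in\Delta_i(X)$.
\end{definition}

The regret analysis needs just one property of the fairness notion.

\begin{property}\label{prop:margin}
For every allocation $Y$ that is fair for $\mu$ and every $\gamma>0$, there is an allocation $X$ with margin $\gamma$ for $\mu$ such that $\frob{Y-X}{\mu}\le 2bmn^3\gamma$.
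\end{property}

\begin{lemma}\label{lem:ef}
Envy-freeness in expectation satisfies Property~\ref{prop:margin}.
\end{lemma}

\begin{proof}
Put $\lambda=2\gamma$ and $u_i=v_i\cdot Y_i$. Let $\mathcal K$ be the set of allocations $W$ with $v_i\cdot W_j\le u_i$ for all $i,j$. This set is compact, convex, and closed under permuting the bundles. It contains $Y$ because $Y$ is envy-free. Choose $W\in\mathcal K$ to minimize
\[
\Phi(W)=\sum_i\,(u_i-v_i\cdot W_i)+\lambda D(W),
\qquad\text{where}\quad
D(W)=\sum_{i,j}\norm{W_i-W_j}
\]
and the last sum is over ordered pairs. Every summand of $\Phi$ is nonnegative on $\mathcal K$, and
\begin{equation}\label{eq:small}
\Phi(W)\le\Phi(Y)=\lambda D(Y)\le\lambda n(n-1).
\end{equation}
In the complete directed graph on the players, give the edge $(i,j)$ the weight
\[
w_{ij}=v_i\cdot(W_j-W_i)+\lambda\norm{W_i-W_j},
\]
so that $w_{ii}=0$.

\textbf{Step 1: No cycle has positive weight.}
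View a cycle as a permutation $\pi$ that fixes the players outside it. Define $W'_i=\frac12(W_i+W_{\pi(i)})$, and note that $W'\in\mathcal K$. By the triangle inequality,
\[
\norm{W'_i-W'_j}\le\tfrac14\Big(\norm{W_i-W_j}+\norm{W_i-W_{\pi(j)}}+\norm{W_{\pi(i)}-W_j}+\norm{W_{\pi(i)}-W_{\pi(j)}}\Big).
\]
Summed over all pairs $(i,j)$, the right side equals $D(W)$, since $\pi$ is a permutation. When $i=j$, however, the left side is $0$ and the right side is $\frac12\norm{W_i-W_{\pi(i)}}$. Hence
\[
D(W')\le D(W)-\tfrac12\sum_i\norm{W_i-W_{\pi(i)}}.
\]
The minimality of $W$ now gives
\[
0\le\Phi(W')-\Phi(W)
\le-\tfrac12\sum_i v_i\cdot(W_{\pi(i)}-W_i)-\tfrac\lambda2\sum_i\norm{W_i-W_{\pi(i)}}
=-\tfrac12\sum_i w_{i\pi(i)}.
\]

\textbf{Step 2: Subsidies create the margin.}
Let $p_i\ge0$ be the largest weight of a simple path starting at $i$, where the path with no edges is allowed. By Step~1, deleting a cycle from a walk does not decrease its weight. So $p_i$ is also the largest weight of any walk starting at $i$, and therefore
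\begin{equation}\label{eq:potential}
p_i\ge w_{ij}+p_j\qquad\text{for all }i,j.
\end{equation}
Give player $i$ an extra $p_i$ units of every type, and rescale to obtain an allocation:
\[
Z_i=W_i+p_i\one,\qquad P=\sum_ip_i,\qquad X=\frac{Z}{1+P}.
\]
By \eqref{eq:potential}, $p_j-p_i\le-w_{ij}\le\norm{W_i-W_j}$, and the same bound holds with $i$ and $j$ exchanged. Thus $\norm{Z_i-Z_j}\le2\norm{W_i-W_j}$. Using $v_i\cdot\one=1$ and \eqref{eq:potential} again,
\[
v_i\cdot(Z_i-Z_j)=v_i\cdot(W_i-W_j)+p_i-p_j\ge\lambda\norm{W_i-W_j}\ge\gamma\norm{Z_i-Z_j}.
\]
Dividing by $1+P$ shows that $X$ has margin $\gamma$.

\textbf{Step 3: Little welfare is lost.}
Since $W\in\mathcal K$, we have $w_{ij}\le(u_i-v_i\cdot W_i)+\lambda\norm{W_i-W_j}$. A simple path leaves each vertex at most once, so adding these bounds along it uses each summand of $\Phi(W)$ at most once. Hence $p_i\le\Phi(W)$ and $P\le n\Phi(W)$. Moreover $X\ge W/(1+P)$ entrywise, so
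\begin{align*}
\frob{Y-W}{\mu}&=\sum_i\norm{\mu_i}_1(u_i-v_i\cdot W_i)\le bm\,\Phi(W),\\
\frob{W-X}{\mu}&\le P\,\frob{W}{\mu}\le bmn\,\Phi(W).
\end{align*}
By \eqref{eq:small}, the total loss is at most $bm(n+1)\cdot\lambda n(n-1)\le2bmn^3\gamma$.
\end{proof}

\begin{lemma}\label{lem:prop}
Proportionality in expectation satisfies Property~\ref{prop:margin}.
\end{lemma}

\begin{proof}
Let $s_i=v_i\cdot Y_i-1/n\ge0$ be the surplus of player $i$. If $s_i<n^2\gamma$ for every $i$, take $X=\UAR$. This allocation has every margin, and it loses $\sum_i\norm{\mu_i}_1s_i\le bmn^3\gamma$ in welfare.

Otherwise, some player $r$ has $s_r\ge n^2\gamma$. Put $\theta=n(n-1)\gamma$, which is at most $s_r\le1$, and define an allocation by
\[
X_r=(1-\theta)Y_r,\qquad X_i=(1-\theta)Y_i+n\gamma\one\quad\text{for }i\ne r.
\]
The surplus of player $r$ is now at least $s_r-\theta\ge\gamma$, and that of each other player is at least $n\gamma-\theta/n=\gamma$. As $\norm{X_i-\one/n}\le1$, the allocation $X$ has margin $\gamma$. Since $X\ge(1-\theta)Y$ entrywise, it loses at most $\theta bm\le bmn^2\gamma$ in welfare.
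\end{proof}

\section{Algorithm and Regret Bounds}

Algorithm~\ref{alg:etc} is Algorithm~1 of \cite{PSZ}, with the length of the exploration phase rounded to an integer. We write $\hat\mu\pm\epsilon$ for the set of matrices $\mu$ with $|\mu_{ik}-\hat\mu_{ik}|\le\epsilon_{ik}$ for all $i,k$. The maximum in the algorithm exists because the feasible set is compact and contains $\UAR$. If some $N_{ik}$ is zero, we let the algorithm keep using $\UAR$.

\begin{algorithm}[ht]
\caption{Fair Explore-Then-Commit \cite{PSZ}}\label{alg:etc}
\begin{algorithmic}
\State $\tau\gets\lceil T^{2/3}\rceil$ and $L\gets\log(4Tnm)$
\State Use $\UAR$ in rounds $1,\dots,\tau$.
\State $N_{ik}\gets$ the number of items of type $k$ that player $i$ received
\State $\hat\mu_{ik}\gets$ the average of player $i$'s observed values for those items
\State $\epsilon_{ik}\gets L/\sqrt{2N_{ik}}$
\State $\hat X\gets$ a maximizer of $\frob{X}{\hat\mu}$ over allocations $X$ that are fair for all $\mu\in\hat\mu\pm\epsilon$
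\State Use $\hat X$ in rounds $\tau+1,\dots,T$.
\end{algorithmic}
\end{algorithm}

The next result is Theorem~1 of \cite{PSZ} with explicit constants. As in the original proof \cite[Appendix~D]{PSZ}, $T$ is taken sufficiently large; we state the threshold.

\begin{thm}\label{thm:main}
Let $\mu^*\in[a,b]^{n\times m}$ with $a>0$, and let the fairness notion be envy-freeness in expectation or proportionality in expectation. Suppose $T$ is large enough that $L\ge4\sigma^2$ and $T^{2/3}\ge8nmL$, where $L=\log(4Tnm)$. Then, with probability at least $1-1/T$, every allocation used by Algorithm~\ref{alg:etc} is fair for $\mu^*$, and the regret is at most
\[
(b-a)m\lceil T^{2/3}\rceil+\frac{6b}{a}\,n^{7/2}m^{3/2}\,T^{2/3}\log(4Tnm)=\tilde O(T^{2/3}).
\]
\end{thm}

\begin{proof}
Each $N_{ik}$ is binomial with mean $\tau/(nm)\ge8L$. By the Chernoff bound, it falls below half its mean with probability at most $e^{-\tau/(8nm)}\le e^{-L}$. During exploration, the types and recipients are independent of the values. Conditioning on them, the sub-Gaussian tail bound shows that if $N_{ik}>0$, then $|\hat\mu_{ik}-\mu^*_{ik}|>\epsilon_{ik}$ has probability at most
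\[
2e^{-N_{ik}\epsilon_{ik}^2/(2\sigma^2)}=2e^{-L^2/(4\sigma^2)}\le2e^{-L}.
\]
A union bound shows that, except with probability $3nm\,e^{-L}<1/T$,
\begin{equation}\label{eq:good}
|\hat\mu_{ik}-\mu^*_{ik}|\le\epsilon_{ik}\le\eta:=L\sqrt{nm}\;T^{-1/3}\qquad\text{for all }i,k.
\end{equation}
Assume \eqref{eq:good} from now on. Then $\mu^*\in\hat\mu\pm\epsilon$, so $\hat X$ is fair for $\mu^*$. Since $\UAR$ is fair as well, every round is fair.

To bound the regret, apply Property~\ref{prop:margin} (Lemma~\ref{lem:ef} or Lemma~\ref{lem:prop}) to $\mu^*$ and $Y^*$ with $\gamma=2\eta/a$, and call the resulting allocation $X$. Every $\mu\in\hat\mu\pm\epsilon$ satisfies $\norm{\mu_i-\mu^*_i}_1\le2m\eta\le\gamma\norm{\mu^*_i}_1$. Hence, for each $d\in\Delta_i(X)$, the margin gives
\[
\mu_i\cdot d\;\ge\;\mu^*_i\cdot d-\gamma\norm{\mu^*_i}_1\norm{d}\;\ge\;0.
\]
So $X$ is feasible for the program that defines $\hat X$, and $\frob{X-\hat X}{\hat\mu}\le0$. By \eqref{eq:good}, replacing $\hat\mu$ with $\mu^*$ changes the welfare of any allocation by at most $m\eta$. Therefore
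\[
\frob{Y^*-\hat X}{\mu^*}=\frob{Y^*-X}{\mu^*}+\frob{X-\hat X}{\mu^*}
\le2bmn^3\gamma+2m\eta\le\frac{6b}{a}\,mn^3\eta.
\]
At most $T$ rounds use $\hat X$, and each of the $\tau$ exploration rounds costs at most $(b-a)m$. Adding these contributions gives the stated bound.
\end{proof}

\section{Discussion}\label{sec:discussion}

Our Property~\ref{prop:margin} differs from Property~2 of \cite{PSZ}, which requires any two unequal bundles to be separated by a fixed slack, however close they are. We neither use nor reprove that statement. The regret bound does not need it, because nearby bundles need only a small slack. The minimization in Lemma~\ref{lem:ef} appears only in the analysis, so the algorithm never has to solve it.

As in \cite{PSZ}, uniform item types are only a convenience. If type $k$ has a known probability $q_k>0$ that does not depend on $T$, multiply the $k$th columns of $\mu^*$, $\hat\mu$, and $\epsilon$ by $mq_k$. Lemmas~\ref{lem:ef} and~\ref{lem:prop} apply to the rescaled means, and $N_{ik}$ now has mean $\tau q_k/n$. The same proof gives $\tilde O(T^{2/3})$ regret, with constants that also depend on $\min_kq_k$.

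We have not tried to optimize the factor $n^3$ in Property~\ref{prop:margin}. The best possible dependence on $n$, both there and in the regret, is left open.

\end{document}
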